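# A Short Proof of the Oracle Bounds for the Dynamic Bradley-Terry Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bong, Li, Shrotriya and Rinaldo (2020) bound the sup-norm error of the kernel-smoothed Bradley-Terry estimator, at a fixed time and uniformly in time, without assuming that the model is correct. We give a short proof of these bounds, with the same constants, whose only outside ingredient is Hoeffding's inequality. We minimize the loss over a cube and compare the optimality conditions at two coordinates. This yields existence and accuracy of the estimator together, and removes a term from the failure probability. We also state a bandwidth condition that the original proof uses but the original theorems omit, and show that they are false without it.

## 1 Introduction and Prior Work

### 1.1 Entrywise Guarantees in the Bradley-Terry Model

The model of Zermelo (1929) and Bradley and Terry (1952) ranks $N$ teams from the results of games between pairs. Team $i$ has a score $\beta_i$ and beats team $j$ with probability $\sigma(\beta_i-\beta_j)$, where $\sigma(x)=1/(1+e^{-x})$. Ford (1957) showed that the maximum likelihood estimator exists exactly when the directed graph of wins is strongly connected.

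A reliable ranking requires every score to be estimated well, so the natural error is the sup norm. Simons and Yao (1999) proved sup-norm consistency for round-robin tournaments as $N\to\infty$. Sparse and irregular schedules have since been treated by chaining (Han et al., 2020), leave-one-out analysis (Chen et al., 2019), electrical networks (Han et al., 2026) and energy estimates (Yang and Ma, 2026). These works assume a static, correctly specified model.

### 1.2 The time-varying Bradley-Terry Model

Bong et al. (2020) let the winning probabilities be arbitrary Lipschitz functions of time. They smooth the results with a kernel of bandwidth $h$ and fit a Bradley-Terry model at each time $t$. Their main theorem compares the fit $\hat\beta(t)$ with the best Bradley-Terry approximation $\beta^*(t)$ to the truth:

$$\|\hat\beta(t)-\beta^*(t)\|_\infty\le 48\,M(t)\,\big(\delta_h(t)+C_sh\big), \tag{1}$$

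provided the right side is below $1/3$. Here $M(t)$ measures the spread of the scores and $\delta_h(t)$ the imbalance of the schedule. The bound is stated with probability $1-2/N-\gamma$ at a fixed time, and with probability $1-2h^3/N-\gamma$ uniformly in time, where $\gamma$ is the probability that Ford's condition fails.

Their proof first establishes existence through Ford's condition. It then imports the central inequality from the proof of Lemma 3 of Simons and Yao (1999). Later work on dynamic rankings (Karlé and Tyagi, 2021; Tian et al., 2023) analyzes spectral estimators instead, and we know of no other proof of (1).

## 2 Time-varying Bradley-Terry Model

### 2.1 Model Setup

There are $N\ge2$ teams. The pair $\{i,j\}$ plays $T^{(i,j)}$ games at deterministic times $t^{(i,j)}_k\in[0,1]$. Games are independent, and at time $t$ team $i$ beats team $j$ with probability $p_{ij}(t)=1-p_{ji}(t)>0$. These probabilities need not have Bradley-Terry form.

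### 2.2 Estimation

For a kernel $W>0$ and a bandwidth $h>0$, put

$$\tilde X_{ij}(t)=\frac1h\sum_k W\Big(\frac{t^{(i,j)}_k-t}{h}\Big)\mathbf 1\{i\text{ wins its $k$th game against }j\}.$$

The totals $\tilde T_{ij}=\tilde X_{ij}+\tilde X_{ji}$ and $\tilde T_i=\sum_{j\ne i}\tilde T_{ij}$ are positive and nonrandom. The estimator $\hat\beta(t)$ minimizes

$$\hat{\mathcal R}(\beta;t)=\sum_{i\ne j}\tilde X_{ij}(t)\log\big(1+e^{\beta_j-\beta_i}\big)$$

subject to $\sum_i\beta_i=0$.

The oracle $\beta^*(t)$ solves the same problem with $p_{ij}(t)$ in place of $\tilde X_{ij}(t)$. That objective is coercive and strictly convex on the constraint set, so $\beta^*(t)$ is well defined. The objective is also unchanged by a common shift of the scores. Hence its gradient vanishes at $\beta^*(t)$:

$$\sum_{j\ne i}\sigma\big(\beta_i^*(t)-\beta_j^*(t)\big)=\sum_{j\ne i}p_{ij}(t)\qquad\text{for all }i. \tag{2}$$

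With $M_j(t)=\max_i\exp|\beta^*_i(t)-\beta^*_j(t)|$, the quantities in (1) are

$$M(t)=\max_jM_j(t),\qquad \delta_h(t)=\max_i\sum_{j\ne i}\left|\frac{\tilde T_{ij}(t)}{\tilde T_i(t)}-\frac1{N-1}\right|.$$

Our argument naturally gives the harmonic mean of the $M_j$ in place of their maximum:

$$\kappa(t)=\Big(\frac1N\sum_{j=1}^N\frac1{M_j(t)}\Big)^{-1},\qquad 1\le\kappa(t)\le M(t).$$

## 3 Contributions

1. One deterministic argument shows that the estimator exists and is close to the oracle (Section 4). It replaces Ford's condition, the estimate of $\gamma$, and the lemma of Simons and Yao.
2. We deduce (1), pointwise and uniformly, with $\kappa$ in place of $M$ and without $\gamma$ (Section 5). All games of a team are pooled into one sum, so no pair-by-pair normalization or perturbation of ratios is needed.
3. We recover the companion bound in terms of the smallest winning probability, and show that a lower bound on the bandwidth is necessary (Section 5).

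Several ideas are borrowed. Examining the teams with the largest and smallest errors goes back to Simons and Yao (1999), and a related contraction estimate appears in Chatterjee et al. (2011). Solving a restricted problem and then checking that the restriction is inactive is a standard device (see Wainwright, 2009). Han et al. (2026) use a version of it for the static model, through a surrogate likelihood. The comparison of kernel sums with integrals, the time grid, and the summation of (2) over a level set follow Bong et al. (2020). The simplification comes from restricting to a cube, whose one-sided optimality conditions are exactly what the comparison of the two extreme teams needs.

## 4 Existence and uniqueness of solution

Define the gap between the smoothed win rate of team $i$ and the rate predicted by the probabilities at time $t$:

$$e_i(t)=\frac1{\tilde T_i(t)}\sum_{j\ne i}\big(\tilde X_{ij}(t)-\tilde T_{ij}(t)\,p_{ij}(t)\big).$$

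The following result holds for every realization of the data.

**Theorem 4.1.** *Fix $t$ and let $\varepsilon=\delta_h(t)+\max_i|e_i(t)|$. If $16\kappa(t)\varepsilon<\log2$, then $\hat\beta(t)$ exists, is unique, and satisfies*

$$\|\hat\beta(t)-\beta^*(t)\|_\infty\le16\,\kappa(t)\,\varepsilon .$$

It therefore remains only to control $N$ weighted averages of independent coin tosses.

## 5 Statistical Properties of the Time-varying Bradley-Terry Model

### 5.1 Preliminaries

We work under the assumptions of Bong et al. (2020).

**Assumption 5.1.** There are constants $0<D_m\le1\le D_M$ such that each pair plays $n=T^{(i,j)}>T$ games, at times $t_1<\dots<t_n$ satisfying

$$t_1\le\frac1{D_mn},\qquad 1-t_n\le\frac1{D_mn},\qquad \frac1{D_Mn}\le t_{k+1}-t_k\le\frac1{D_mn}.$$

Bong et al. start from a counting condition: an open subinterval of length $x$ contains between $\lfloor D_mxn\rfloor$ and $\lceil D_Mxn\rceil$ games. They record the spacing above as its consequence and use it in their proof. The count does not see games played exactly at $0$ or $1$, and we follow them in applying the spacing to those games too.

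**Assumption 5.2.** Each $p_{ij}$ is $L_p$-Lipschitz for a universal constant $L_p$, and $p_{ij}\ge p_{\min}>0$. The number $p_{\min}$ may depend on $N$ and $T$. Necessarily $p_{\min}\le1/2$.

**Assumption 5.3.** The kernel is symmetric, $0<W\le1$ and $\int W=1$. With $\mathcal V$ denoting total variation, the numbers

$$\mu=\int|x|W(x)\,dx,\qquad V_0=\mathcal V(W),\qquad V_1=\mathcal V(|\cdot|W)$$

are finite.

Choose $h_0\in(0,1]$ with $\int_0^{1/(2h_0)}W\ge1/3$. Put $c_0=12(V_0+1)/D_m$, and fix a positive constant

$$C_s\ge 4L_p(D_M\mu+V_1)/D_m .$$

### 5.2 Oracle Properties

Fix $\eta>0$ and define

$$h_\Lambda=\max\left\{\frac1{T^{1+\eta}},\ \Big(\frac{36(1-p_{\min})\,\Lambda}{C_s^2D_m(N-1)T}\Big)^{1/3}\right\}.$$

Bong et al. take $h=h_\Lambda$, with $\Lambda=\log N$ for the pointwise bound and $\Lambda=\log(NT^{3+3\eta})$ for the uniform bound. We allow any bandwidth with

$$h\ge h_\Lambda\qquad\text{and}\qquad c_0/T\le h\le h_0. \tag{3}$$

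Write $r(t)=48\,\kappa(t)\big(\delta_h(t)+C_sh\big)$. This is at most the right side of (1).

**Theorem 5.1.** *Suppose Assumptions 5.1–5.3 hold, and (3) holds with $\Lambda=\log N$. Fix $t\in[0,1]$ with $r(t)<1/3$. With probability at least $1-2/N$, the estimator $\hat\beta(t)$ exists, is unique, and satisfies*

$$\|\hat\beta(t)-\beta^*(t)\|_\infty\le r(t).$$

**Theorem 5.2.** *Suppose Assumptions 5.1–5.3 hold, and (3) holds with $\Lambda=\log(NT^{3+3\eta})$. Suppose also that $W$ is $L_W$-Lipschitz and $C_s\ge8L_W/D_m$. With probability at least $1-2h^3/N$, the conclusion of Theorem 5.1 holds simultaneously at all $t\in[0,1]$ with $r(t)<1/3$.*

Bong et al. also give bounds that involve only $K=\exp(1/p_{\min})$ in place of $M(t)$. These follow from the next statement.

**Theorem 5.3.** *Under Assumption 5.2, $\kappa(t)\le1.2K$ for all $t$. In particular, $r(t)\le72K(\delta_h(t)+C_sh)$.*

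**Remark 5.1.** For $h=h_\Lambda$, the condition $h\le h_0$ holds once $N$ and $T$ are large. The condition $h\ge c_0/T$ does not appear in the original statements. However, their proofs rest on a bias lemma that assumes $1/T=o(h)$, which is stronger. Theorems 5.1–5.3 therefore cover every regime that the original proofs cover. For all large $N$ and $T$, they also apply with $h=\max\{h_\Lambda,c_0/T\}$.

We do not prove the original statements with no lower bound on $Th$, because in that form they are false.

**Proposition 5.4.** *Fix any kernel as above and any $C_s,\eta>0$. Let $T\to\infty$ through odd integers, let $N=T^3$, and let $h=h_\Lambda$ for either choice of $\Lambda$. There are models satisfying the assumptions, with $D_m=L_p=1/2$, $D_M=1$ and $p_{\min}=1/4$, in which $\delta_h\equiv0$, $M\le2$ and $\gamma\to0$, and yet for all large $T$*

$$\mathbb P\big(\|\hat\beta(\tfrac12)-\beta^*(\tfrac12)\|_\infty\le96\,C_sh\big)\le\tfrac12 .$$

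All proofs are in Section 7.

## 6 Conclusion

The oracle bounds for the dynamic Bradley-Terry model reduce to two facts. Each team's smoothed win rate concentrates, and the optimality conditions on a cube turn accurate win rates into accurate scores. The second fact is deterministic, so the pointwise and uniform bounds differ only in the size of a union bound.

## References

- Bong, H., Li, W., Shrotriya, S. and Rinaldo, A. (2020). Nonparametric estimation in the dynamic Bradley-Terry model. *AISTATS*. arXiv:2003.00083.
- Bradley, R. A. and Terry, M. E. (1952). Rank analysis of incomplete block designs: I. The method of paired comparisons. *Biometrika* 39, 324–345.
- Chatterjee, S., Diaconis, P. and Sly, A. (2011). Random graphs with a given degree sequence. *Ann. Appl. Probab.* 21, 1400–1435.
- Chen, Y., Fan, J., Ma, C. and Wang, K. (2019). Spectral method and regularized MLE are both optimal for top-$K$ ranking. *Ann. Statist.* 47, 2204–2235.
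- Ford, L. R., Jr. (1957). Solution of a ranking problem from binary comparisons. *Amer. Math. Monthly* 64(8), 28–33.
- Han, R., Luo, Y. and Xu, Y. (2026). Bradley-Terry model under general comparison graphs. arXiv:2610.06237.
- Han, R., Ye, R., Tan, C. and Chen, K. (2020). Asymptotic theory of sparse Bradley-Terry model. *Ann. Appl. Probab.* 30, 2491–2515.
- Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58, 13–30.
- Karlé, E. and Tyagi, H. (2021). Dynamic ranking with the BTL model: a nearest neighbor based Rank Centrality method. arXiv:2109.13743.
- Simons, G. and Yao, Y.-C. (1999). Asymptotics when the number of parameters tends to infinity in the Bradley-Terry model for paired comparisons. *Ann. Statist.* 27, 1041–1060.
- Tian, X.-Y. et al. (2023). A spectral approach for the dynamic Bradley-Terry model. arXiv:2307.16642.
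- Wainwright, M. J. (2009). Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). *IEEE Trans. Inform. Theory* 55, 2183–2202.
- Yang, Y. and Ma, C. (2026). Graph-monotone entrywise guarantees for MLE and Rank Centrality on general comparison graphs. arXiv:2610.09030.
- Zermelo, E. (1929). Die Berechnung der Turnier-Ergebnisse als ein Maximumproblem der Wahrscheinlichkeitsrechnung. *Math. Z.* 29, 436–460.

## 7 Appendices

### 7.1 Proofs of Theorems

#### 7.1.1 Proof of Theorem 4.1

We suppress $t$. At $\beta=\beta^*+u$, the normalized partial derivatives of the loss are

$$G_i(u):=\frac{\partial_i\hat{\mathcal R}(\beta)}{\tilde T_i}=\sum_{j\ne i}\frac{\tilde T_{ij}}{\tilde T_i}\big\{\sigma(\beta_i-\beta_j)-p_{ij}\big\}-e_i .$$

Each bracket lies in $[-1,1]$, so replacing the weights by $1/(N-1)$ changes the sum by at most $\delta_h$. By (2), it follows that $|G_i(u)-F_i(u)|\le\varepsilon$, where

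$$F_i(u)=\frac1{N-1}\sum_{j=1}^N\big\{\sigma(\beta_i^*-\beta_j^*+u_i-u_j)-\sigma(\beta_i^*-\beta_j^*)\big\}.$$

**The error on a cube.** Let $u$ minimize $\hat{\mathcal R}(\beta^*+u)$ over the cube $[0,\log2]^N$. Let $u_a$ and $u_b$ be its largest and smallest coordinates, and put $D=u_a-u_b$. We claim that $D\le16\kappa\varepsilon$.

We may assume $D>0$. Then $u_a$ can be lowered and $u_b$ can be raised without leaving the cube. Minimality gives $G_a(u)\le0\le G_b(u)$, so $F_a(u)-F_b(u)\le2\varepsilon$.

Since $\sigma'(x)\ge e^{-|x|}/4$, we have $\sigma'(\beta_i^*-\beta_j^*+z)\ge1/(8M_j)$ for all $i,j$ and all $|z|\le\log2$. The mean value theorem now gives

$$2\varepsilon\ \ge\ F_a(u)-F_b(u)\ \ge\ \frac1{N-1}\sum_{j=1}^N\frac{(u_a-u_j)+(u_j-u_b)}{8M_j}\ \ge\ \frac{D}{8\kappa},$$

which proves the claim.

**Removing the constraint.** By hypothesis, $D<\log2$. So a common shift of the coordinates moves $u$ into the interior of the cube without changing the loss. An interior minimizer of a convex function is a global minimizer.

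Each pair contributes to $\hat{\mathcal R}$ a strictly convex function of $\beta_i-\beta_j$, because $\tilde T_{ij}>0$. Hence the minimizer is unique up to a common shift. Thus $\hat\beta-\beta^*$ equals $u$ minus its mean, and its sup norm is at most $D$. ∎

#### 7.1.2 Proof of Theorem 5.1

By Theorem 4.1, it suffices to show that

$$\max_i|e_i(t)|\le3C_sh. \tag{4}$$

Indeed, (4) gives $16\kappa(t)\varepsilon\le r(t)<1/3<\log2$.

Fix a team $i$ and index all of its $n_i>(N-1)T$ games by $\ell$. Let $\tau_\ell$ be the time of game $\ell$, and let $Y_\ell$ indicate that $i$ wins it. Put $q_\ell=p_{ij}$, where $j$ is the opponent, and $w_\ell(t)=W((\tau_\ell-t)/h)$. Then $e_i=(Z_i+B_i)/S_i$, where

$$S_i=\sum_\ell w_\ell,\qquad Z_i=\sum_\ell w_\ell\,\big(Y_\ell-q_\ell(\tau_\ell)\big),\qquad B_i=\sum_\ell w_\ell\,\big(q_\ell(\tau_\ell)-q_\ell(t)\big).$$

The two nonrandom sums are controlled by the following lemma, proved in Section 7.1.3.

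**Lemma 7.1.** *If $c_0/T\le h\le h_0$, then for all $i$ and all $t\in[0,1]$,*

$$S_i(t)\ge D_mn_ih/4\qquad\text{and}\qquad|B_i(t)|\le C_sh\,S_i(t).$$

Hoeffding's (1963) inequality states that independent variables $\xi_\ell\in[0,w_\ell]$ satisfy

$$\mathbb P\Big(\Big|\sum_\ell(\xi_\ell-\mathbb E\xi_\ell)\Big|\ge x\Big)\le2\exp\Big(-2x^2\Big/\sum_\ell w_\ell^2\Big)\qquad(x>0).$$

Apply it to $\xi_\ell=w_\ell Y_\ell$, noting that $\sum_\ell w_\ell^2\le S_i$. By Lemma 7.1 and $h\ge h_\Lambda$,

$$2C_s^2h^2S_i\ \ge\ \tfrac12C_s^2D_m(N-1)Th^3\ \ge\ 18(1-p_{\min})\Lambda\ \ge\ 9\Lambda .$$

Therefore

$$\mathbb P\big(|Z_i(t)|>C_sh\,S_i(t)\big)\le2\exp(-2C_s^2h^2S_i)\le2e^{-9\Lambda}. \tag{5}$$

Take $\Lambda=\log N$ and a union bound over $i$. With probability at least $1-2N^{-8}\ge1-2/N$, we have $|e_i(t)|\le2C_sh$ for every $i$. This gives (4). ∎

#### 7.1.3 Proof of Lemma 7.1

Let $t_1<\dots<t_n$ be the game times of one pair, and let $f\ge0$ be integrable and of bounded variation. On any interval containing $t_k$, the function $f$ differs from $f(t_k)$ by at most its variation over that interval.

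Integrating over the non-overlapping intervals $[t_k,\,t_k+1/(D_Mn)]$ and summing gives

$$\sum_kf(t_k)\le D_Mn\int_{\mathbb R}f+\mathcal V(f). \tag{6}$$

The intervals $[0,t_1],[t_1,t_2],\dots,[t_n,1]$ have length at most $1/(D_mn)$. Compare $f$ with $f(t_k)$ on the interval ending at $t_k$, and bound it by $\sup f$ on the last one. This gives

$$\sum_kf(t_k)\ge D_mn\int_0^1f-\mathcal V(f)-\sup f. \tag{7}$$

Apply (7) to $f(s)=W((s-t)/h)$. One of $t$ and $1-t$ is at least $1/2$, so by symmetry $\int_0^1f\ge h\int_0^{1/(2h)}W\ge h/3$. Since $nh\ge c_0$,

$$\sum_kf(t_k)\ge D_mnh/3-V_0-1\ge D_mnh/4 .$$

Summing over the opponents of $i$ proves the first claim.

Next apply (6) to $f(s)=\frac{|s-t|}{h}W((s-t)/h)$. Since $nh\ge1$, we get $\sum_kf(t_k)\le(D_M\mu+V_1)nh$. Summing over opponents,

$$|B_i|\le L_p\sum_\ell w_\ell|\tau_\ell-t|\le L_p(D_M\mu+V_1)\,n_ih^2\le C_sh\cdot D_mn_ih/4\le C_sh\,S_i .\qquad∎$$

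#### 7.1.4 Proof of Theorem 5.2

We may assume $C_sh<1$, since otherwise no $t$ has $r(t)<1/3$. Divide $[0,1]$ into $\lceil h^{-3}/2\rceil\le h^{-3}$ equal intervals. Every $t$ lies within $h^3$ of one of their midpoints.

Since $h\ge T^{-1-\eta}$, we have $\Lambda\ge\log(N/h^3)$. By (5), the inequality $|Z_i|\le C_shS_i$ holds for all teams at all midpoints, except with probability at most

$$2(N/h^3)\,e^{-9\Lambda}\le2h^3/N .$$

Each $w_\ell$ is $(L_W/h)$-Lipschitz, so the function $|Z_i|-C_shS_i$ is $(2n_iL_W/h)$-Lipschitz. On the event above, it follows that for every $t$,

$$|Z_i(t)|-C_shS_i(t)\le2n_iL_Wh^2\le C_sh\cdot D_mn_ih/4\le C_shS_i(t).$$

Together with Lemma 7.1, this gives (4) at every $t$. Theorem 4.1 completes the proof. ∎

#### 7.1.5 Proof of Theorem 5.3

We suppress $t$ and put $d=\max_j\beta^*_j-\min_j\beta^*_j$. If $d=0$, then $\kappa=1$. Otherwise, take $x$ strictly between the smallest and largest scores, and let $A=\{i:\beta_i^*\le x\}$.

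Sum (2) over $i\in A$. Each pair inside $A$ contributes $1$ to both sides, so

$$\sum_{i\in A,\,j\notin A}\sigma(\beta_i^*-\beta_j^*)=\sum_{i\in A,\,j\notin A}p_{ij}\ge p_{\min}|A|\,|A^c| .$$

Each term on the left is at most $\sigma(-|\beta_i^*-x|)$, and also at most $\sigma(-|\beta_j^*-x|)$. So the average of $\sigma(-|\beta_k^*-x|)$ is at least $p_{\min}$ both over $k\in A$ and over $k\notin A$. Hence

$$\frac1N\sum_{k=1}^N\sigma(-|\beta_k^*-x|)\ge p_{\min}. \tag{8}$$

Integrate (8) over the range of the scores. Since $\int_{\mathbb R}\sigma(-|y|)\,dy=2\log2$, we obtain $d\le2\log2/p_{\min}$.

Now let $x$ be the midpoint of that range, so that $M_k=\exp(d/2+|\beta_k^*-x|)$. Since $e^{-|y|}\ge\sigma(-|y|)$, inequality (8) gives $1/\kappa\ge e^{-d/2}p_{\min}$. With $y=1/p_{\min}$, we conclude that

$$\kappa\le y\,2^y=ye^{-(1-\log2)y}\,K\le\frac{K}{e(1-\log2)}<1.2K .\qquad∎$$

### 7.2 Necessity of the bandwidth condition

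We prove Proposition 5.4. Here $N=T^3$ and $\Lambda=O(\log T)$, so $Th\to0$.

Let $n=T+1$, which is even, and let every pair play at the times $(k-\frac12)/n$ for $1\le k\le n$. This schedule satisfies both the counting and the spacing conditions with $D_m=1/2$ and $D_M=1$. It also has $\delta_h\equiv0$.

Let $\phi(s)$ be the distance from $s$ to the nearest game time. Then $\phi$ is $1$-Lipschitz and $0\le\phi\le\phi(\frac12)=1/(2n)$ on $[0,1]$. Consider the two Bradley-Terry models with scores

$$\beta^\pm(s)=\pm\,\phi(s)\,(1,-1,0,\dots,0).$$

In each, the oracle is the true score vector and $M\le e^{1/n}\le2$. The winning probabilities are $\frac12$-Lipschitz and at least $1/4$.

Under either model, every game is a fair coin toss. The data therefore have the same law in both, and $\gamma\le N^22^{-n}\to0$.

On the other hand, $\|\beta^+(\frac12)-\beta^-(\frac12)\|_\infty=1/n$, which exceeds $192\,C_sh$ for large $T$. So the two events

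$$\big\{\|\hat\beta(\tfrac12)-\beta^\pm(\tfrac12)\|_\infty\le96\,C_sh\big\}$$

are disjoint, and one of them has probability at most $1/2$. The corresponding model has the required properties. ∎
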